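\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\title{Extended eigenvalues for Ces\`aro operators on Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{extended eigenvalue} of a bounded operator $T$ is a scalar $\lambda$ for which the equation $TX=\lambda XT$ has a nonzero bounded solution $X$.

We determine the extended eigenvalues of the discrete, the finite continuous and the infinite continuous Ces\`aro operators $C_0$, $C_1$ and $C_\infty$ on every separable Banach function space on which they are bounded. For $C_1$ they form the interval $(0,1]$, and for $C_\infty$ there is only $1$. For $C_0$ they are $1$ and the quotients of an eigenvalue of $C_0$ by an eigenvalue of $C_0^*$, and this description also holds on Hardy and Bergman spaces. Separability cannot be omitted from any of the three statements.

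In particular, $1$ is the only extended eigenvalue of $C_0$ on $\ell^p$ for $1<p<\infty$. This corrects a theorem of Lacruz, Le\'on-Saavedra, Petrovic and Zabeti, according to which every $\lambda\ge1$ is an extended eigenvalue on $\ell^2$. We also show that the four problems posed by these authors all have negative answers.
\end{abstract}

\tableofcontents

\section{Introduction}

All Banach spaces in this paper are complex, and $\N=\{0,1,2,\dots\}$. We write $\mathcal B(E)$ for the bounded operators on $E$, $\langle f,g\rangle$ for the bilinear pairing between $E$ and $E^*$, $T^*$ for the Banach space adjoint, and $\sigma_p(T)$ for the point spectrum. If $T,X\in\mathcal B(E)$ satisfy $TX=\lambda XT$ and $X\ne0$, then $\lambda$ is an \emph{extended eigenvalue} of $T$ and $X$ is an \emph{extended eigenoperator}. The set of extended eigenvalues is denoted by $\Ext(T)$. It always contains $1$, and it does not contain $0$ when $T$ is injective. The letter $K$ stands for a constant that may change from line to line.

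The set $\Ext(T)$ has been studied for the Volterra operator \cite{BLP} and for analytic Toeplitz operators \cite{BS}, among others. We are concerned with the Ces\`aro operators
\[
(C_0f)(n)=\frac1{n+1}\sum_{k=0}^nf(k),\qquad
(C_1f)(x)=\frac1x\int_0^xf(y)\,dy,\qquad
(C_\infty f)(x)=\frac1x\int_0^xf(y)\,dy,
\]
acting on functions on $\N$, $(0,1)$ and $(0,\infty)$ respectively; see \cite{BHS,Ross} for background. The closest earlier work is that of Lacruz, Le\'on-Saavedra, Petrovic and Zabeti \cite{LLPZ}. For $1<p<\infty$ they obtain $\Ext(C_1)=(0,1]$ on $L^p(0,1)$, $\Ext(C_\infty)=\{1\}$ on $L^p(0,\infty)$, and $\Ext(C_0)\subseteq[1,\infty)$ on $\ell^p$. They also assert that the last inclusion is an equality for $p=2$, and they ask for a proof when $p\neq2$.

Our purpose is to settle the discrete case, where that assertion turns out to be false, and to free all three results from the $L^p$ setting. A \emph{Banach function space} is a Banach space $E$ of measurable functions, modulo null sets, with two properties: it contains a function that is nonzero almost everywhere, and if $f\in E$ and $g$ is measurable with $|g|\le|f|$, then $g\in E$ and $\|g\|\le\|f\|$. Weighted Lebesgue, Lorentz and Orlicz spaces are examples. If $E$ is separable, then dominated convergence almost everywhere implies convergence in norm \cite[Proposition 1.a.7]{LT}. We prove that, on \emph{every} separable Banach function space on which the operator in question is bounded,
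\begin{enumerate}
\item $\Ext(C_0)=\{1\}\cup\{\mu/\nu:\mu\in\sigma_p(C_0),\ \nu\in\sigma_p(C_0^*)\}$, and this set is $\{1\}$ if and only if the space does not contain the constant sequence $1$;
\item $\Ext(C_1)=(0,1]$;
\item $\Ext(C_\infty)=\{1\}$.
\end{enumerate}

The sections are arranged as follows.

In section \ref{sec:disc} we prove the formula in (1) for a larger class of sequence spaces, which need not be lattices. We also find all the extended eigenoperators for $\lambda\neq1$, except when the space contains every polynomial sequence.

In section \ref{sec:classical} we apply this to $\ell^p$, to weighted $\ell^p$ spaces, and to Hardy and Bergman spaces, and we locate the gap in \cite{LLPZ}.

In sections \ref{sec:fin} and \ref{sec:inf} we prove (2) and (3).

In section \ref{sec:sharp} we show that each of (1), (2) and (3) fails without separability, and that the formula in (1) does not hold on all separable sequence spaces.

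In section \ref{sec:factor} we answer the other three problems in \cite[Section 11]{LLPZ}, and we describe the extended eigenoperators of $C_1$ on $L^2(0,1)$.

\section{The discrete Ces\`aro operator on admissible sequence spaces}
\label{sec:disc}

By a \emph{sequence space} we mean a Banach space $E$ of sequences on $\N$ that contains the unit vectors $e_n$ and on which the coordinate functionals $e_n^*$ are continuous. We call $E$ \emph{admissible} if
\begin{itemize}
\item[(A1)] the vectors $e_n$ span a dense subspace, and
\item[(A2)] there are constants $K,d\ge0$ such that $\|e_n\|\,\|e_n^*\|\le K(n+1)^d$ for all $n$.
\end{itemize}
A separable Banach function space on $\N$ is admissible with $d=0$, and so is any sequence space in which $(e_n)$ is a Schauder basis. Throughout this section $E$ is admissible and $C_0\in\mathcal B(E)$. By (A1) we may identify $g\in E^*$ with the formal power series $\sum_k\langle e_k,g\rangle z^k$, so that $e_n^*=z^n$.

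We begin with Hausdorff's diagonalization of $C_0$ \cite[Chapter XI]{H} and with the eigenvectors of $C_0^*$, which go back to Brown, Halmos and Shields \cite{BHS}. For $s\in\mathbb C$ put
\[
h(s)=(1-z)^{s-1}=\sum_{k=0}^\infty h_k(s)z^k,\qquad h_k(s)=\prod_{j=1}^k\Bigl(1-\frac sj\Bigr).
\]
By Gauss's product formula,
\begin{equation}\label{gauss}
k^sh_k(s)\longrightarrow 1/\Gamma(1-s)\qquad(k\to\infty),
\end{equation}
locally uniformly in $s$. The limit vanishes exactly when $s$ is a positive integer $m$, and then $h(m)$ is a polynomial of degree $m-1$. For $m\ge1$ and any sequence $f$, put
\[
u_m(n)=(-1)^{m-1}\binom n{m-1},\qquad \hat f(m)=\sum_{k=0}^{m-1}h_k(m)f(k).
\]
Expanding $z^n=(1-(1-z))^n$ gives
\begin{equation}\label{inv}
e_n^*=\sum_{m=1}^{n+1}u_m(n)h(m),\qquad f(n)=\sum_{m=1}^{n+1}\hat f(m)u_m(n).
\end{equation}
Thus $f\mapsto\hat f$ is a triangular bijection between the sequences on $\N$ and those on $\{1,2,\dots\}$, and it sends $u_m$ to the indicator of $\{m\}$. Since $f(n)=(n+1)(C_0f)(n)-n(C_0f)(n-1)$ and $(n+1-s)h_n(s)=(n+1)h_{n+1}(s)$, we have the telescoping sum
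\begin{equation}\label{tel}
\sum_{n=0}^Nh_n(s)\,(f-sC_0f)(n)=(N+1)h_{N+1}(s)(C_0f)(N).
\end{equation}
In particular, $\widehat{C_0f}(m)=\hat f(m)/m$.

\begin{lemma}\label{eig}
\begin{itemize}
\item[\rm(a)] $\sigma_p(C_0)=\{1/m:u_m\in E\}$, and $C_0^*h(m)=h(m)/m$ for all $m\geq1$.
\item[\rm(b)] $C_0^*$ is injective. If $g\in E^*$ and $sC_0^*g=g$, then $g=\langle e_0,g\rangle h(s)$.
\item[\rm(c)] If $\|e_n^*\|$ is bounded by a polynomial in $n$, then $h$ maps some half plane $\{\Re s>\sigma\}$ analytically into $E^*$, and $sC_0^*h(s)=h(s)$ on every such half plane.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the preceding remarks. For (b), notice that $e_k=(k+1)C_0(e_k-e_{k+1})$. Hence $C_0$ has dense range, and the coefficients of $g$ satisfy $sg_k=(k+1)(g_k-g_{k+1})$, which is the recurrence for $h_k(s)$. For (c), let $\Re s$ be large. By \eqref{gauss} the series $\sum h_k(s)e_k^*$ converges in $E^*$, locally uniformly in $s$, and the right side of \eqref{tel} tends to zero for every $f\in E$. This gives $sC_0^*h(s)=h(s)$, and the identity persists under analytic continuation.
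\end{proof}

The boundedness of $C_0$ restricts the size of the unit vectors. Put $M_n=\max_{k\le n}\|e_k^*\|$.

\begin{lemma}\label{growth}
We have $\|e_n\|\le K(n+1)^{d+1}$ and $M_n\|e_n\|\le K(n+1)^{2d+1}$ for all $n$.
\end{lemma}

\begin{proof}
If $k\le n$, then $1/(n+1)=\langle C_0e_k,e_n^*\rangle\le\|C_0\|\|e_k\|\|e_n^*\|$. By (A2), $\|e_n\|\le K(n+1)^{d+1}\|e_k\|$. Taking $k=0$ gives the first estimate. Multiplying by $\|e_k^*\|$ and using (A2) again gives the second.
\end{proof}

We also need a local Markov inequality of the kind studied by Szeg\H o \cite{Sz}. The point is that the exponent $\alpha$ is smaller than $1$.

\begin{lemma}\label{star}
Let $\zeta_1,\dots,\zeta_r$ be nonzero complex numbers that do not all lie in a closed half plane with $0$ on its boundary, and let $S=\bigcup_i[0,\zeta_i]$. There are $\alpha\in(0,1)$ and constants $K_j$ such that every polynomial $Q(\zeta)=\sum_ja_j\zeta^j$ of degree at most $n$, where $n\ge1$, satisfies
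\[
|a_j|\le K_j\,n^{\alpha j}\max_S|Q|.
\]
\end{lemma}

\begin{proof}
After shortening the segments and rescaling, we may assume that $|\zeta_i|=1$ and $\max_S|Q|=1$. Bernstein's inequality says that a polynomial of degree at most $n$ bounded by $1$ on $[-1,1]$ is bounded at $x\in\mathbb C$ by $\max|x\pm\sqrt{x^2-1}|^n$. Applied on $[0,\zeta_1]$, it gives $|Q|\le7^n$ on the closed unit disc.

The set $S$ cuts the disc into sectors. Let $2\gamma<\pi$ be the largest of their angles, choose $\alpha\in(2\gamma/\pi,1)$, and put $B=\log7/\cos(\gamma/\alpha)$. On the boundary of the sector with bisector $e^{i\theta}$, the function
\[
Q(\zeta)\exp\bigl(-Bn(e^{-i\theta}\zeta)^{1/\alpha}\bigr)
\]
has modulus at most $1$. By the maximum principle, $|Q(\zeta)|\le\exp(Bn|\zeta|^{1/\alpha})$ throughout the disc. Now apply Cauchy's estimate on the circle $|\zeta|=n^{-\alpha}$.
\end{proof}

Let $X$ be an extended eigenoperator of $C_0$ corresponding to $\lambda$. Then $\lambda\ne0$ and $X^*C_0^*=\lambda C_0^*X^*$. By Lemma \ref{eig},
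\begin{equation}\label{cm}
X^*h(m)=c_mh(\lambda m),\qquad c_m=\langle Xe_0,h(m)\rangle\qquad(m\ge1).
\end{equation}
Whenever $c_m\ne0$, the series $h(\lambda m)$ belongs to $E^*$ and is an eigenvector of $C_0^*$ with eigenvalue $1/(\lambda m)$. By \eqref{inv}, the numbers $c_m$ are not all zero. Relations like \eqref{cm} are the usual starting point; see \cite{SW} and \cite[Section 8]{LLPZ}. The next result is the main step.

\begin{proposition}\label{key}
If $\lambda\ne1$ and $c_m\ne0$ for infinitely many $m$, then $M_n/n^N\to\infty$ for every $N$.
\end{proposition}

\begin{proof}
If $c_m\ne0$ and $\lambda m$ is not a positive integer, then \eqref{gauss} and the inequality $|h_k(\lambda m)|\le\|h(\lambda m)\|\|e_k\|$ give
\begin{equation}\label{low}
\inf_k\,(k+1)^{m\Re\lambda}\|e_k\|>0.
\end{equation}
If $\lambda<0$, this contradicts Lemma \ref{growth} for large $m$. So $\lambda$ is not a negative real number.

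First step: \emph{if $0<\lambda<1$, then $\lambda m$ is an integer whenever $c_m\neq0$.} Suppose not. By \eqref{low} and (A2), $\|e_k^*\|$ is polynomially bounded, so Lemma \ref{eig}(c) applies. Let $\sigma$ be the infimum of the positive numbers $\sigma'$ such that $h$ maps $\{\Re s>\sigma'\}$ analytically into $E^*$. Since $1/s\in\sigma_p(C_0^*)$ for $\Re s>\sigma$, we have $\sigma\ge1/\|C_0\|>0$. By Lemma \ref{eig}(b),
\[
X^*h(s)=\varphi(s)h(\lambda s),\qquad\varphi(s)=\langle Xe_0,h(s)\rangle\qquad(\Re s>\sigma).
\]
The analytic function $\varphi$ is not identically zero, because $\varphi(m)=c_m$ for $m>\sigma$. Thus $X^*h(s)/\varphi(s)$ is meromorphic on $\{\Re s>\sigma\}$ with values in $E^*$. Its value on $e_k$ is the polynomial $h_k(\lambda s)$, so its principal parts vanish by (A1). Therefore $h$ maps $\{\Re s>\lambda\sigma\}$ analytically into $E^*$, contrary to the definition of $\sigma$.

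Second step: \emph{a family of polynomials.} Define
\[
Q_n(\zeta)=\sum_{j=0}^n(-1)^j\binom njc_{j+1}\zeta^j.
\]
By \eqref{inv} and \eqref{cm},
\[
\sum_{k=0}^\infty\langle Xe_k,e_n^*\rangle z^k=(1-z)^{\lambda-1}Q_n\bigl((1-z)^\lambda\bigr).
\]
Call $\zeta\neq0$ \emph{good} if $\sup_n|Q_n(\zeta)|/\|e_n^*\|<\infty$. We have $|\langle Xe_k,e_n^*\rangle|\le\|X\|\|e_k\|\|e_n^*\|$, and $\|e_k\|$ is polynomially bounded. Hence $(1-z)^\lambda$ is good whenever $|z|<1$. Expanding $(1-tx)^n=((1-t)+t(1-x))^n$ and replacing $x^j$ by $c_{j+1}\zeta^j$ yields
\[
Q_n(t\zeta)=\sum_{k=0}^n\binom nkt^k(1-t)^{n-k}Q_k(\zeta).
\]
So for each good $\zeta$ there is a constant $K$ such that $|Q_n|\le KM_n$ on $[0,\zeta]$ for all $n$.

Third step: \emph{the good points surround the origin.} As $z$ runs over the unit disc, the argument $\Im(\lambda\log(1-z))$ of $(1-z)^\lambda$ fills an interval. This interval is unbounded if $\lambda\notin\R$, and it is $(-\lambda\pi/2,\lambda\pi/2)$ if $\lambda>0$. Its length therefore exceeds $\pi$ unless $0<\lambda<1$. In that remaining case, the first step shows that $\lambda$ is rational, with reduced denominator $b\ge2$, and that $\zeta Q_n(\zeta)$ is a polynomial in $\zeta^b$. The set of good points is then invariant under rotation by $2\pi/b$, and its arguments still contain an open interval.

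In all cases, there are finitely many good points that satisfy the hypothesis of Lemma \ref{star}. We obtain
\[
\binom nj|c_{j+1}|\le K_j\,n^{\alpha j}M_n\qquad(n\ge j\geq1),
\]
with $\alpha<1$ independent of $j$. Thus $\liminf_n M_n/n^{(1-\alpha)j}>0$ for arbitrarily large $j$.
\end{proof}

\begin{theorem}\label{main0}
If $E$ is an admissible sequence space and $C_0\in\mathcal B(E)$, then
\begin{equation}\label{formula}
\Ext(C_0)=\{1\}\cup\{\mu/\nu:\mu\in\sigma_p(C_0),\ \nu\in\sigma_p(C_0^*)\}.
\end{equation}
Moreover, unless $E$ contains every $u_m$, the extended eigenoperators corresponding to $\lambda\ne1$ are exactly the nonzero finite sums
\begin{equation}\label{rank}
Xf=\sum_mc_m\langle f,h(\lambda m)\rangle u_m
\end{equation}
over indices $m$ with $u_m\in E$ and $1/(\lambda m)\in\sigma_p(C_0^*)$.
\end{theorem}

\begin{proof}
If $C_0u=\mu u$ and $C_0^*g=\nu g$ with $u,g\ne0$, then $\nu\neq0$, and $Xf=\langle f,g\rangle u$ satisfies $C_0X=(\mu/\nu)XC_0$. This proves one inclusion, and it shows that the nonzero sums \eqref{rank} are extended eigenoperators.

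Conversely, let $X$ be an extended eigenoperator for $\lambda\ne1$. By \eqref{inv} and \eqref{cm}, formula \eqref{rank} holds coordinatewise, the sum being taken over all $m$ with $c_m\ne0$. If there are finitely many such $m$, then the corresponding $u_m$ lie in the range of $X$, because the functionals $h(\lambda m)$ are linearly independent. If there are infinitely many, then Proposition \ref{key} and Lemma \ref{growth} give $\|e_n\|=O(n^{-N})$ for every $N$. In that case $\sum_nu_m(n)e_n$ converges absolutely, and $u_m\in E$ for all $m$.

Either way there is an $m$ with $c_m\ne0$ and $u_m\in E$. Then $\lambda$ is the quotient of $1/m\in\sigma_p(C_0)$ by $1/(\lambda m)\in\sigma_p(C_0^*)$.
\end{proof}

\section{The discrete Ces\`aro operator on classical spaces}
\label{sec:classical}

We now make \eqref{formula} explicit, starting with lattices.

\begin{corollary}\label{lp}
Let $C_0$ be bounded on a separable Banach function space $E$ on $\N$. Then $\Ext(C_0)=\{1\}$ if and only if the constant sequence $1$ is not in $E$. In particular, $\Ext(C_0)=\{1\}$ on $c_0$ and on $\ell^p$ for every $1<p<\infty$.
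\end{corollary}

\begin{proof}
If $u_1=1$ lies in $E$, then every positive integer is an extended eigenvalue, by Lemma \ref{eig}(a) and \eqref{formula}. If $1\notin E$, then no $u_m$ lies in $E$, since $|u_m(n)|\ge1$ for $n\ge m-1$.
\end{proof}

The third problem in \cite[Section 11]{LLPZ} asks for a proof that every $\lambda\ge1$ is an extended eigenvalue on $\ell^p$. Corollary \ref{lp} shows that this fails for every $p$ and every $\lambda>1$.

The case $p=2$ contradicts \cite[Theorem 5.4 and Corollary 5.5]{LLPZ}. There the equation is verified on polynomials for a composition operator in the model of Kriete and Trutt \cite{KT}, but the boundedness of that operator is not addressed. The operator fixes $e_0$, so \eqref{cm} would give $X^*h(m)=h(\lambda m)$. For real $s>1/2$ we have $\|h(s)\|_2^2=\Gamma(2s-1)/\Gamma(s)^2$. Hence $\|h(\lambda m)\|_2/\|h(m)\|_2$ grows like $2^{(\lambda-1)m}$, and the operator is unbounded. For $\lambda=2$ this computation already appears, for another purpose, at the end of \cite[Section 8]{LLPZ}.

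With a weight, the second set in \eqref{formula} can be large.

\begin{corollary}
Let $1<p<\infty$ and $\beta>0$, and let $E$ be defined by $\|f\|^p=\sum_n|f(n)|^p(n+1)^{p(1-\beta)-1}$. If $\beta\le1$, then $\Ext(C_0)=\{1\}$. If $\beta>1$ and $r$ is the largest integer less than $\beta$, then
\[
\Ext(C_0)=\{\lambda:\Re\lambda>\beta/r\}\cup\{j/m:j\ge1,\ 1\le m\le r\},
\]
where $j$ and $m$ are integers.
\end{corollary}

\begin{proof}
The weighted Hardy inequality shows that $C_0$ is bounded. We have $u_m\in E$ if and only if $m<\beta$. The dual space has weight $(n+1)^{q\beta-1}$, where $1/p+1/q=1$. By \eqref{gauss} and Lemma \ref{eig}, $1/s\in\sigma_p(C_0^*)$ if and only if $\Re s>\beta$ or $s$ is a positive integer. Now apply \eqref{formula}.
\end{proof}

Next we identify an analytic function on the unit disc with its Taylor coefficients. For $1\le p<\infty$ and $\alpha>-1$, the operator $C_0$ is bounded on the Hardy space $H^p$ and on the Bergman space $A^p_\alpha$ with weight $(1-|z|^2)^\alpha$; see \cite{Si1,Si2,An}.

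\begin{corollary}
Let $1\le p<\infty$ and $\alpha>-1$. Then $\Ext(C_0)=\{1\}$ on $H^p$. On $A^p_\alpha$ formula \eqref{formula} holds, and $\Ext(C_0)=\{1\}$ if and only if $p\ge2+\alpha$.
\end{corollary}

\begin{proof}
Polynomials are dense in these spaces, and averaging over rotations gives $\|e_n\|\|e_n^*\|=1$. So the spaces are admissible. The sequence $u_m$ corresponds to $(-z)^{m-1}(1-z)^{-m}$. This function is never in $H^p$, and it is in $A_\alpha^p$ if and only if $mp<2+\alpha$.
\end{proof}

\section{The finite continuous Ces\`aro operator on function spaces}
\label{sec:fin}

In \cite{LLPZ} the inclusion $\Ext(C_1)\subseteq(0,1]$ is derived from the abundance of the eigenfunctions $x^{s-1}$ in $L^p(0,1)$. A general function space may contain none of them, so we work with translations instead. The two lemmas below serve for both $C_1$ and $C_\infty$.

Let $E$ be a separable Banach function space on $(0,1)$ or $(0,\infty)$ on which the Ces\`aro operator is bounded. This includes the requirement that the integrals defining it exist. The substitution $F(t)=e^tf(e^t)$ carries $E$ onto a Banach function space on $J=(-\infty,0)$ or $J=\R$, which we also call $E$. It turns the Ces\`aro operator into the Volterra operator
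\[
(VF)(t)=\int_{-\infty}^tF(r)\,dr.
\]
For $t\in J$, let $\chi_t$ be the indicator of $J\cap(t,\infty)$.

\begin{lemma}\label{w}
Each $\chi_t$ belongs to $E$. The function $w(t)=\|\chi_t\|$ is positive and nonincreasing, and
\begin{equation}\label{wineq}
w(t)\int_{-\infty}^t|F|\le\|V\|\|F\|\quad(F\in E),\qquad\quad (t-\tau)\,w(t)\le\|V\|\,w(\tau)\quad(\tau<t).
\end{equation}
\end{lemma}

\begin{proof}
We have $V|F|\ge\bigl(\int_{-\infty}^t|F|\bigr)\chi_t$. Taking $F$ nonzero almost everywhere shows that $\chi_t\in E$. The same inequality gives the first estimate, and the choice $F=\chi_\tau$ gives the second.
\end{proof}

Consequently, a bounded measurable function $F$ that vanishes on $(-\infty,\tau)$ belongs to $E$, and $\|F\|\le\|F\|_\infty w(\tau)$. Truncation, mollification and dominated convergence show that $C_c^\infty(J)$ is dense in $E$. For $F\in C_c^\infty(0,1)$ and $\tau\in\R$, let $F_\tau$ be the restriction to $J$ of $F(\cdot-\tau)$. By a partition of unity, the functions $F_\tau$ span a dense subspace of $E$.

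\begin{lemma}\label{pde}
Let $X\in\mathcal B(E)$ satisfy $VX=\lambda XV$ with $\lambda\ne0$, and let $F\in C_c^\infty(0,1)$. There is a $C^1$ function $v$ on $J\times\R$ such that $XF_\tau=v(\cdot,\tau)$ and
\begin{equation}\label{bound}
|v(t,\tau)|\le K\,\frac{w(\tau)}{w(t)}\qquad(t,\tau\in J).
\end{equation}
If $\lambda$ is real, then $v$ is constant along every segment with direction $(\lambda,1)$. Otherwise $v$ is an analytic function of $t-\lambda\tau$.
\end{lemma}

\begin{proof}
Write $F^{(k)}_\tau$ for the translate of the $k$th derivative. Since $F_\tau^{(k)}=VF_\tau^{(k+1)}$, the function $XF_\tau^{(k)}$ is represented by
\[
v_k(t,\tau)=\frac1\lambda\int_{-\infty}^tXF_\tau^{(k+1)}.
\]
The map $\tau\mapsto F_\tau^{(k)}$ is differentiable in the norm of $E$, with derivative $-F_\tau^{(k+1)}$. By the first estimate in \eqref{wineq}, each $v_k$ is jointly continuous and $\partial_\tau v_k=-v_{k+1}$. The formula for $v_k$ also gives $\lambda\partial_tv_k=v_{k+1}$. Hence $v=v_0$ is of class $C^1$ and satisfies
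\[
\lambda\,\partial_tv+\partial_\tau v=0.
\]
For real $\lambda$ this is a transport equation. For nonreal $\lambda$ it is the Cauchy--Riemann equation in the variable $t-\lambda\tau$. Finally, \eqref{bound} follows from \eqref{wineq} and $\|F'_\tau\|\le\|F'\|_\infty w(\tau)$.
\end{proof}

\begin{theorem}\label{main1}
If $C_1$ is bounded on a separable Banach function space on $(0,1)$, then $\Ext(C_1)=(0,1]$.
\end{theorem}

\begin{proof}
Here $J=(-\infty,0)$. For $0<\lambda\le1$ define $(XF)(t)=(VF)(t/\lambda)$. In the original variable this is the weighted composition operator of \cite[Theorem 4.1]{LLPZ}, multiplied on the right by $C_1$. Since $t/\lambda\le t$, we have $|XF|\le V|F|$, so $X$ is bounded. It is nonzero, and $(VXF)(t)=\lambda(V^2F)(t/\lambda)=\lambda(XVF)(t)$.

Conversely, let $VX=\lambda XV$ with $\lambda\notin[0,1]$. It suffices to show that the function $v$ of Lemma \ref{pde} vanishes for every $F$. Notice that $v(t,\tau)=0$ for $\tau\ge0$, because then $F_\tau=0$.

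If $\lambda\notin\R$, then $v=0$ by analytic continuation. If $\lambda<0$, then $v(t,\tau)=v(t+\lambda r,\tau+r)=0$ for large $r$. If $\lambda>1$, then \eqref{bound} and \eqref{wineq} give, for large $r$,
\[
|v(t,\tau)|=|v(t-\lambda r,\tau-r)|\le K\frac{w(\tau-r)}{w(t-\lambda r)}\le\frac{K\|V\|}{\tau-t+(\lambda-1)r},
\]
and the right side tends to zero.
\end{proof}

\section{The infinite continuous Ces\`aro operator on function spaces}
\label{sec:inf}

On $L^p(0,\infty)$, the equality $\Ext(C_\infty)=\{1\}$ is obtained in \cite[Sections 9 and 10]{LLPZ} by comparison with bilateral shifts. We continue with the method of the previous section. There is no endpoint now, and nonreal $\lambda$ leads to a question about entire functions.

We use two classical facts about an entire function $\Phi\not\equiv0$ of exponential type that is bounded on $\R$; see \cite[Sections 6.2 and 6.3]{B}. First, its nonzero zeros $r_n$ satisfy $\sum|\Im(1/r_n)|<\infty$. Second, if $\Phi(iy)=O(e^{\varepsilon|y|})$ for every $\varepsilon>0$, then $\Phi$ is constant.

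\begin{lemma}\label{entire}
Let $\lambda\notin\R$, and let $w:\R\to(0,\infty)$ be nonincreasing. If an entire function $\kappa$ satisfies
\[
|\kappa(t-\lambda\tau)|\le w(\tau)/w(t)\qquad(t,\tau\in\R),
\]
then $\kappa(z)=ce^{sz}$ for some $c,s\in\mathbb C$.
\end{lemma}

\begin{proof}
Assume that $\kappa\not\equiv0$. We first show that $\kappa$ has exponential type. We have $|\kappa|\le1$ on the half plane $\Pi=\{t-\lambda\tau:t<\tau\}$. Fix a closed disc $D$, with centre $b$, inside $\{t-\lambda\tau:t<-1,\ \tau>1\}$. Let
\[
g(z)=\frac12\log\Bigl(1+\frac{4\operatorname{dist}(z,\partial\Pi)\operatorname{dist}(b,\partial\Pi)}{|z-b|^2}\Bigr)
\]
be the Green function of $\Pi$ with pole $b$, and let $g_0=\max_{\partial D}g$. Put $L(R)=\log(w(-R)/w(R))\geq0$ for $R>0$. On the dilated disc $RD$ we have $\log|\kappa|\le-L(R)$. The maximum principle for subharmonic functions bounded above gives
\[
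\log|\kappa(z)|\le-L(R)\,g(z/R)/g_0\qquad(z\in\Pi\setminus RD).
\]
Choose $z_0\in\Pi$ with $\kappa(z_0)\ne0$. Since $Rg(z_0/R)$ has a positive limit as $R\to\infty$, we get $L(R)=O(R)$. But $|\kappa(t-\lambda\tau)|\le e^{L(R)}$ for $|t|,|\tau|\le R$, so $\kappa$ has exponential type.

Now consider $\Phi(z)=\kappa(z)\kappa(-\lambda z)$. For real $r$,
\[
|\Phi(r)|\le\frac{w(0)}{w(r)}\cdot\frac{w(r)}{w(0)}=1.
\]
If $z_n$ are the nonzero zeros of $\kappa$, then both $z_n$ and $-z_n/\lambda$ are zeros of $\Phi$. Hence $\sum|\Im(1/z_n)|$ and $\sum|\Im(\lambda/z_n)|$ converge. As $\lambda\notin\R$, it follows that $\sum1/|z_n|<\infty$. By Hadamard's theorem,
\[
\kappa(z)=e^{sz}P(z),\qquad P(z)=cz^k\prod_n(1-z/z_n),
\]
and $P(z)=O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. Write $s(1-\lambda)=\gamma+i\eta$ with $\gamma,\eta$ real. The function
\[
e^{-i\eta z}\Phi(z)=e^{\gamma z}P(z)P(-\lambda z)
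\]
is bounded on $\R$, and it is $O(e^{\varepsilon|z|})$ on the imaginary axis for every $\varepsilon>0$. So it is a nonzero constant. Therefore $P$ has no zeros, and $P=c$.
\end{proof}

\begin{theorem}\label{maininf}
If $C_\infty$ is bounded on a separable Banach function space on $(0,\infty)$, then $\Ext(C_\infty)=\{1\}$.
\end{theorem}

\begin{proof}
Here $J=\R$. Let $VX=\lambda XV$ with $\lambda\ne0,1$, and let $F$ and $v$ be as in Lemma \ref{pde}. Again it suffices to show that $v=0$.

If $\lambda$ is real, let $(1-\lambda)r\to+\infty$. By \eqref{bound} and \eqref{wineq},
\[
|v(t,\tau)|=|v(t+\lambda r,\tau+r)|\le\frac{K\|V\|}{\tau-t+(1-\lambda)r}\longrightarrow0.
\]

If $\lambda\notin\R$, then Lemma \ref{entire} gives $v(t,\tau)=ce^{s(t-\lambda\tau)}$. Suppose that $c\ne0$. Then $G(t)=e^{st}$ belongs to $E$, and \eqref{bound} with $t=\tau$ shows that $\Re(\lambda s)=\Re s$. Put
\[
H_N=\sum_{j=1}^Ne^{\lambda sj}F_j.
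\]
The translates $F_j$ are supported in the disjoint intervals $(j,j+1)$. So $|H_N|\le K|G|$ with $K$ independent of $N$, and the sequence $(H_N)$ is bounded in $E$. On the other hand $XH_N=NcG$, which contradicts the boundedness of $X$.
\end{proof}

\section{Extended eigenvalues without the standing hypotheses}
\label{sec:sharp}

Our first goal is to show that separability is needed in all three results. We fix a free ultrafilter $\mathcal U$ on the positive integers. The next proposition also shows that the value $p=\infty$ must be removed from the statement of \cite[Theorem 10.3]{LLPZ}.

\begin{proposition}
Every nonreal number is an extended eigenvalue of $C_1$ on $L^\infty(0,1)$ and of $C_\infty$ on $L^\infty(0,\infty)$.
\end{proposition}

\begin{proof}
Let $C$ be either operator. For $\Re s=1$ define a bounded functional by
\[
\langle f,\psi_s\rangle=\lim_{\mathcal U}\frac1n\int_{e^{-n}}^1f(x)x^{-s}\,dx.
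\]
It takes the value $1$ at $x^{s-1}$. The function $(f-sCf)x^{-s}$ is the derivative of the bounded function $x^{1-s}Cf$, so $C^*\psi_s=\psi_s/s$. Given $\lambda\notin\R$, choose $r$ with $\Re r=\Re(\lambda r)=1$. Since $Cx^{r-1}=x^{r-1}/r$, the operator $Xf=\langle f,\psi_{\lambda r}\rangle x^{r-1}$ satisfies $CX=\lambda XC$.
\end{proof}

\begin{proposition}
There is a weighted $\ell^\infty$ space on which $C_0$ is bounded and has no eigenvalues, while $[1,\infty)\subseteq\Ext(C_0)$.
\end{proposition}

\begin{proof}
Put $N_j=(j!)^4$ for $j\geq1$, and put $b(n)=j!/\sqrt{n+1}$ for $N_j\le n+1<N_{j+1}$. Let $E$ have the norm $\sup_n|f(n)|/b(n)$. Since $b(n)\sqrt{n+1}$ is nondecreasing, $C_0b\le2b$, and $C_0$ is bounded. Since $b(n)\le(n+1)^{-1/4}$, no $u_m$ lies in $E$.

Let $Y$ be the space of functions $g$ on $(1,\infty)$ with $\sqrt x\,g\in L^\infty$, and let $(Tg)(x)=x^{-1}\int_1^xg$. Define contractions $L_j:E\to Y$ by
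\[
(L_jf)(x)=\frac{\sqrt{N_j}}{j!}\,f(\lfloor N_jx\rfloor)\quad(1<x<j),\qquad (L_jf)(x)=0\quad(x\ge j).
\]
Let $Lf$ be the weak-star limit of $L_jf$ along $\mathcal U$. Then $Lb=x^{-1/2}$. In $(L_jC_0f)(x)$, the terms $f(k)$ with $k<N_j$ contribute $O(\|f\|/j)$. The remaining terms contribute
\[
\frac1y\int_1^yL_jf,\qquad y=\frac{\lfloor N_jx\rfloor+1}{N_j},
\]
provided that $y\le j$. Hence $L_jC_0f-TL_jf\to0$ uniformly on bounded intervals, and $LC_0=TL$.

For $\lambda\ge1$ and $g\in Y$ define
\[
(Zg)(x)=x^{1/\lambda-1}g(x^{1/\lambda}),\qquad (Pg)(n)=\int_1^\infty g(x)\Bigl(1-\frac1x\Bigr)^n\frac{dx}x.
\]
The operator $Z$ is a contraction on $Y$, and $TZ=\lambda ZT$ by a change of variable. A beta integral gives $|(Pg)(n)|\le K\|g\|/\sqrt{n+1}$, so $P:Y\to E$ is bounded. Summing a geometric series on one side and using Fubini's theorem on the other, we find
\[
(C_0Pg)(n)=\int_1^\infty g(x)\,\frac{1-(1-1/x)^{n+1}}{n+1}\,dx=(PTg)(n).
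\]
Thus $X=PZL$ satisfies $C_0X=\lambda XC_0$, and $Xb$ is strictly positive.
\end{proof}

Our next goal is to show that (A2) cannot be omitted from Theorem \ref{main0}. We use the following case of the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}. If a smooth function on an interval satisfies $|g^{(n)}|\le(Kn\log(n+2))^n$ for $n\geq1$, and if it vanishes with all its derivatives at one point, then $g=0$.

\begin{proposition}\label{exotic}
There is a sequence space satisfying {\rm(A1)} on which $C_0$ is bounded and has no eigenvalues, while $[1,\infty)\subseteq\Ext(C_0)$.
\end{proposition}

\begin{proof}
Let $\omega(\zeta)=2+\int_0^1\zeta^\theta\,d\theta$ for $\Re\zeta>0$. With $r=|\zeta|$,
\[
\Re\omega(\zeta)\ge2+\int_0^1(1-\theta)r^\theta\,d\theta,\qquad|\Im\omega(\zeta)|\le\int_0^1r^\theta\,d\theta.
\]
As $r\to\infty$, these integrals are asymptotic to $r/\log^2r$ and $r/\log r$. So for small $c>0$, the function $\omega$ takes its values in the interior of
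\[
\Omega=\Bigl\{x+iy:x\ge1+\frac{c|y|}{\log(2+|y|)}\Bigr\}.
\]
Let $\mathcal A$ be the closed linear span of the functions $s\mapsto e^{-ts}$, $t>0$, in the supremum norm on $\Omega$. It is an algebra, and it contains $1/s=\int_0^\infty e^{-ts}\,dt$. For $\lambda\ge1$ we have $\lambda\Omega\subseteq\Omega$, so $(X_\lambda F)(s)=F(\lambda s)$ defines a nonzero contraction on $\mathcal A$.

We claim that the functions $s^ne^{-s}$ span a dense subspace of $\mathcal A$. On $\Omega$ we have $|s|\le Kx\log(2+x)$, where $x=\Re s$. Also $\log(2+x)\le(1+x/n)\log(n+2)$ for $n\ge1$. Hence
\[
\sup_{s\in\Omega}|s^ne^{-ts}|\le(Kn\log(n+2))^n\qquad(n\ge1),
\]
with $K$ locally bounded for $t>0$. In particular, $t\mapsto e^{-ts}$ is a smooth map into $\mathcal A$, and $s^ne^{-s}\in\mathcal A$. If $\ell\in\mathcal A^*$ annihilates all these functions, then $t\mapsto\ell(e^{-ts})$ vanishes to infinite order at $t=1$. By the Denjoy--Carleman theorem it vanishes identically, so $\ell=0$.

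Next, suppose that $F\in\mathcal A$ vanishes at all large integers $m$. The bounded analytic function $F\circ\omega$ then vanishes at positive points $\zeta_m\sim m\log m$. Since $\sum1/\zeta_m=\infty$, the Blaschke condition fails, and $F=0$.

We may therefore let $E$ be the space of sequences $f$ such that $\hat f(m)=e^mF(m)$ for some $F\in\mathcal A$ and all $m\geq1$, with norm $\|f\|=\|F\|$. The coordinates are continuous by \eqref{inv}. The vector $e_k$ corresponds to $h_k(s)e^{-s}$, and $h_k$ has degree $k$, so (A1) holds. No $u_m$ belongs to $E$, by the preceding paragraph. Finally, $C_0$ corresponds to multiplication by $1/s$. So it is bounded, and $C_0X_\lambda=\lambda X_\lambda C_0$ for all $\lambda\ge1$.
\end{proof}

\section{Factorization of extended eigenoperators and the Deddens algebra}
\label{sec:factor}

We turn to the other problems in \cite[Section 11]{LLPZ}. Let $1<p<\infty$ and $1/p+1/q=1$. Let $0<\lambda<1$ and $a=1/\lambda$. On $L^p(0,1)$ the eigenfunctions of $C_1$ are the multiples of $x^{s-1}$ with $\Re s>1/q$, the eigenvalue being $1/s$, and they span a dense subspace. As in \cite[Section 8]{LLPZ}, it follows that a bounded operator $X$ satisfies $C_1X=\lambda XC_1$ if and only if
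\begin{equation}\label{symbol}
Xx^{s-1}=\varphi(s)\,x^{as-1}\qquad(\Re s>1/q)
\end{equation}
for some function $\varphi$. This function is analytic, as we see by integrating over $(0,1)$, and we call it the \emph{symbol} of $X$. The operator $(X_0f)(x)=x^{a-1}f(x^a)$ has symbol $1$.

The second problem asks whether $X$ always factors as $X_0R$ with $R$ in the commutant of $C_1$. The first problem concerns $p=2$, where $C_1$ is unitarily equivalent to $I-S^*$ and $S$ is the unilateral shift \cite{BHS}. In that model, \cite[Theorem 2.3]{LLPZ} writes $X$ as a matrix product $E_\lambda A(S^*)^{n_0}$, where $E_\lambda=\bigl(\binom nk\lambda^k(1-\lambda)^{n-k}\bigr)_{n,k}$ is the Euler matrix and $A$ is a co-analytic Toeplitz matrix. The question is whether $A$ must be bounded.

\begin{proposition}
For every $1<p<\infty$ and $0<\lambda<1$, there is an extended eigenoperator $X$ of $C_1$ on $L^p(0,1)$, corresponding to $\lambda$, that is not of the form $X_0R$ with $R$ bounded. For $p=2$, the matrix $A$ associated with $X$ is unbounded.
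\end{proposition}

\begin{proof}
The function $g(y)=y^{-1/q}/(1-\log y)$ belongs to $L^q(0,1)$. Define
\[
(Xf)(x)=x^{a-1}\int_0^1f(x^ay)g(y)\,dy.
\]
H\"older's inequality gives $|(Xf)(x)|\le\|f\|_p\|g\|_q\,x^{a/q-1}$, so $X$ is bounded because $a>1$. It satisfies \eqref{symbol} with $\varphi(s)=\int_0^1y^{s-1}g(y)\,dy$, and $\varphi(s)\to\infty$ as $s\downarrow1/q$. If $X=X_0R$, then $Rx^{s-1}=\varphi(s)x^{s-1}$ because $X_0$ is injective. So $R$ is unbounded.

Let $p=2$. The function $sx^{s-1}$ corresponds to a unimodular multiple of the eigenvector $k_s=((1-1/s)^n)_{n\geq0}$ of $S^*$, since both have squared norm $|s|^2/(2\Re s-1)$. The binomial theorem gives $E_\lambda k_s=k_{as}$. If $A$ were bounded, then $R=A(S^*)^{n_0}$ would commute with $S^*$, and $Rk_s$ would be a multiple of $k_s$ by a scalar of modulus at most $\|R\|$. Comparing norms in \eqref{symbol} would give $|\varphi(s)|\le a\|R\|$, a contradiction.
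\end{proof}

On Hilbert space we can identify all the symbols. The proof is a Carleson measure argument for a weighted composition operator; see \cite{BS} for the role of such operators as intertwiners.

\begin{theorem}\label{symbols}
Let $0<\lambda<1$. An analytic function $\varphi$ on $\{\Re s>1/2\}$ is the symbol of a bounded operator on $L^2(0,1)$ if and only if
\begin{equation}\label{step}
\sup_{\sigma>1/2,\ y\in\R}\ \int_y^{y+1}|\varphi(\sigma+it)|^2\,dt<\infty.
\end{equation}
\end{theorem}

\begin{proof}
By the Paley--Wiener theorem, $f\mapsto\int_0^1f(x)x^{s-1}dx$ is a constant multiple of a unitary operator from $L^2(0,1)$ onto the Hardy space $H^2$ of the half plane $\{\Re s>1/2\}$. Under this map, \eqref{symbol} says that $X^*$ is the operator $(WG)(s)=\varphi(s)G(as)$. So we must show that $W$ is bounded on $H^2$ if and only if \eqref{step} holds.

Suppose that $W$ is bounded. The functions $G_y(s)=1/(s-iay)$ all have the same norm, and $|G_y(a\sigma+iat)|\ge1/(3a)$ for $1/2<\sigma\le2$ and $y\le t\le y+1$. This proves \eqref{step} for $\sigma\le2$. For $\sigma\ge2$, taking norms in \eqref{symbol} gives $|\varphi(\sigma+it)|^2\le\|X\|^2(2a\sigma-1)/(2\sigma-1)$, which is bounded.

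Conversely, assume \eqref{step}. Let $\delta=(a-1)/4$, $\sigma>1/2$ and $j\in\mathbb Z$. The rectangle
\[
R_j=[a\sigma-\delta,a\sigma+\delta]\times[aj-\delta,aj+a+\delta]
\]
lies in the half plane. By subharmonicity, $|G(a\sigma+iat)|^2\le(\pi\delta^2)^{-1}\iint_{R_j}|G|^2$ for $j\le t\le j+1$. No point lies in more than two of the rectangles. Hence
\[
\int_\R|(WG)(\sigma+it)|^2\,dt\le K\sum_j\iint_{R_j}|G|^2\le K\|G\|^2,
\]
with $K$ independent of $\sigma$.
\end{proof}

The \emph{Deddens algebra} of $T\in\mathcal B(E)$ consists of the operators $X$ such that $\|T^nXf\|\le K\|T^nf\|$ for all $n\in\N$ and $f\in E$, with $K$ depending only on $X$. The fourth problem asks whether the Deddens algebra of $C_\infty$ equals its commutant. The following example is suggested by Deddens' description of nest algebras \cite{D}.

\begin{proposition}
For every $1<p<\infty$, the Deddens algebra of $C_\infty$ on $L^p(0,\infty)$ contains a rank one operator that does not commute with $C_\infty$.
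\end{proposition}

\begin{proof}
The isometry $F(t)=e^{t/p}f(e^t)$ turns $C_\infty$ into the operator $T$ of convolution with $e^{-t/q}\chi_{(0,\infty)}$ on $L^p(\R)$. Its Fourier multiplier is $m(\xi)=(1/q+i\xi)^{-1}$. Take nonzero Schwartz functions $\psi$ and $\phi$ whose Fourier transforms are supported in $[-1,1]$ and $[3,4]$ respectively, and set $XF=(\psi*F)(0)\,\phi$.

Let $\psi_n$ be obtained from $\psi$ by the multiplier $m^{-n}$, so that $\psi*F=\psi_n*T^nF$. Put $\rho=|m(2)|$. Then $|\rho/m|<1$ on $[-1,1]$ and $|m/\rho|<1$ on $[3,4]$. So the sequences $\rho^n\psi_n$ and $\rho^{-n}T^n\phi$ are bounded in the Schwartz class, and
\[
\|T^nXF\|_p\le\|\psi_n\|_q\,\|T^nF\|_p\,\|T^n\phi\|_p\le K\|T^nF\|_p.
\]
If $X$ commuted with $T$, then $\phi$ would be an eigenvector of $T$. This is impossible because $m$ is injective.
\end{proof}

\section{Some open problems}

The following questions are not settled here.
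\begin{enumerate}
\item Proposition \ref{exotic} shows that some restriction like (A2) is needed in Theorem \ref{main0}, but it does not identify the weakest one. Does \eqref{formula} still hold if $\|e_n\|\|e_n^*\|$ grows subexponentially?
\item Describe the symbols of the extended eigenoperators of $C_1$ on $L^p(0,1)$ for $p\ne2$, as Theorem \ref{symbols} does for $p=2$.
\item Determine the extended eigenvalues of the discrete Ces\`aro means of arbitrary order $\alpha>0$ on $\ell^p$.
\end{enumerate}

\end{document}
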